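\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\crita}{crit}
\newcommand{\crit}[2]{\crita(#1;#2)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tl}{\mathbin{\triangleleft}}
\newcommand{\CK}{\omega_1^{\mathrm{CK}}}

\begin{document}

\title[The range of the critical point]{The range of the critical point between varieties of algebras}
\author{Claude}
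\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical point $\crit{\cV}{\cW}$ is the least size of a semilattice of compact congruences that occurs in the variety~$\cV$ but not in the variety~$\cW$, and $\infty$ if there is none. We prove that it is at most~$\aleph_2$, or $\infty$, whenever $\cW$ is finitely generated and congruence-distributive and $\cV$ has countable similarity type. Local finiteness of~$\cV$ is not needed. We then determine all uncountable critical points. For varieties of countable type, they are exactly the uncountable cardinals at which some sentence of $L_{\omega_1\omega}$ ceases to have models. For finitely generated varieties of finite type, the same holds with $\omega$-logic. In particular, $\aleph_3,\aleph_4,\dots,\aleph_\omega,\dots$ are critical points between finitely generated varieties. This refutes the critical point conjecture for finitely generated varieties of algebras.
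\end{abstract}

\maketitle

\section{Introduction}

For an algebra $A$, let $\Con A$ be its congruence lattice and let $\Conc A$ be the $(\vee,0)$-semilattice of its finitely generated congruences. We call $A$ a \emph{lifting} of every semilattice isomorphic to $\Conc A$, and we write $\Conc\cV$ for the class of semilattices with a lifting in a variety~$\cV$. The \emph{critical point} $\crit{\cV}{\cW}$ is the least cardinality of a member of $\Conc\cV-\Conc\cW$, or $\infty$ when $\Conc\cV\subseteq\Conc\cW$ (cf.~\cite{TW,G1}).

P.~Gillibert proved in \cite[Corollary~7.14]{G1} that if $\cV$ is locally finite and $\cW$ is finitely generated and congruence-distributive, then $\crit{\cV}{\cW}$ is either less than~$\aleph_\omega$ or~$\infty$. In~\cite{G3} he lowered the bound to $\le\aleph_2$, under the following weaker assumption: both varieties are locally finite and, for each finite $A\in\cV$, the liftings of $\Conc A$ in~$\cW$ are finite and fall into finitely many isomorphism classes. He obtained the same bound in~\cite{G2} for varieties of lattices, provided that every simple member of~$\cW$ has a prime interval. The value $\aleph_2$ is attained, by work of M.~Plo\v s\v cica \cite{P1,P2}.

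These results suggest that $\aleph_2$ might be a bound for all varieties of countable similarity type. It is pointed out in \cite{G2,G3} that no counterexample was known. The case of two finitely generated varieties is the generalized \emph{critical point conjecture}, which is left open in~\cite{G3} (cf. \cite[Problem~3]{GW}).

Our first result extends the bound $\aleph_2$ beyond locally finite varieties (Theorem~\ref{T:bound}).
\begin{quote}\em
Let $\cV$ and $\cW$ have countable type. If every lifting in $\cW$ of $\Conc F$ is countable, for each finitely generated free algebra $F$ of~$\cV$, then $\crit{\cV}{\cW}\le\aleph_2$ or $\Conc\cV\subseteq\Conc\cW$.
\end{quote}
This contains the theorems of \cite{G1} and~\cite{G3} quoted above. The hypothesis holds for every~$\cV$ when $\cW$ is finitely generated and congruence-distributive (Corollary~\ref{C:bound}). The proof does not use condensates. It turns one lifting, for the free algebra on~$\aleph_2$ generators, into a functor.

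Our second result describes what happens when there is no hypothesis on liftings. For a sentence $\psi$, let $h(\psi)$ be the least infinite cardinal in which $\psi$ has no model, or $\infty$ if there is none. Theorem~\ref{T:range} gives the following.
\begin{quote}\em
The uncountable critical points between varieties of countable type are exactly the uncountable cardinals $h(\psi)$, for $\psi$ in $L_{\omega_1\omega}$. Those between finitely generated varieties of finite type are exactly the uncountable cardinals $h(\psi)$, for $\psi$ in $\omega$-logic.
\end{quote}
All values of the first kind occur with $\cV$ finitely generated, $\cW$ locally finite, and both congruence-distributive. All values of the second kind occur with $\cV$ generated by the monoid $\{0,1,-1\}$. In both cases the values include all $\aleph_n$ with $n\geq1$, as well as $\aleph_\omega$ and $\beth_\omega$ (Corollary~\ref{C:values}). So the conjecture is false, and the theorem of~\cite{G1} fails as soon as one drops congruence-distributivity or weakens ``finitely generated'' to ``locally finite''. The optimal bounds that replace $\aleph_\omega$ are $\beth_{\omega_1}$ in general and $\beth_{\CK}$ for finitely generated varieties of finite type (Corollary~\ref{C:Hanf}). Here $\CK$ is the least non-recursive ordinal.

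Several of our tools have antecedents. Studying a lifting through valuations padded by a base point comes from \cite[Section~4]{G3}, and Lemma~\ref{L:cover} replaces the maximization of a finite cardinality carried out there. The algebras of Section~\ref{S:FG} are built over flat algebras, as in R.~McKenzie~\cite{McK}, and the use of the operation~$\tl$ to turn implications into identities follows M.~Jackson~\cite{Ja}. The ideas that a large subspace lattice requires many operations, and that one binary operation can supply many unary ones, go back to R.~Freese, W.\,A.~Lampe, and W.~Taylor \cite{FLT,La}.

\section{Basic concepts}

Countable means at most countable. We write $F_\cV(X)$ for the free algebra on $X$ in~$\cV$, and $\Theta_A(x,y)$ for the congruence of $A$ generated by $(x,y)$. For a lattice $L$, we denote by $L\oplus1$ the lattice obtained by adding a new largest element. A locally finite variety has only countably many inequivalent terms, so it can always be given a countable similarity type.

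The assignment $A\mapsto\Conc A$ is a functor that preserves direct limits. In particular, an inequality $\Theta(x,y)\le\bigvee_{j<k}\Theta(x_j,y_j)$ holds in an algebra if and only if it holds in some finitely generated subalgebra. By J\'onsson's Lemma~\cite{Jo}, if a finite algebra $K$ generates a congruence-distributive variety, then every subdirectly irreducible member of that variety is a quotient of a subalgebra of~$K$.

A \emph{basic translation} is a unary map obtained from a basic operation by fixing all arguments but one. The congruences are the equivalence relations preserved by all basic translations.

\begin{lemma}\label{L:restrict}
Let $E$ be a class of a congruence $\alpha$. Restriction to $E$ is a complete lattice homomorphism from $[0,\alpha]$ to the lattice of equivalence relations on~$E$. Its range consists of the relations preserved by each composite of basic translations that maps $E$ into~$E$.
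\end{lemma}

\begin{proof}
A chain of $\alpha$-related elements that starts in $E$ stays in~$E$. This gives the first statement. Let $\varepsilon$ be preserved by the given composites. The congruence generated by $\varepsilon$ is below~$\alpha$, and it links two elements of~$E$ only through pairs $(t(u),t(v))\in E^2$, where $(u,v)\in\varepsilon$ and $t$ is a composite of basic translations. Such a~$t$ maps $E$ into~$E$, so the restriction of this congruence is~$\varepsilon$. The other inclusion is clear.
\end{proof}

\begin{lemma}\label{L:free}
Let $\kappa$ be infinite and let $\cV$ have at most $\kappa$ operation symbols. Then $\crit{\cV}{\cW}>\kappa$ if and only if $\Conc F_\cV(\kappa)$ has a lifting in~$\cW$.
\end{lemma}

\begin{proof}
One direction holds because $\card\Conc F_\cV(\kappa)\le\kappa$. Conversely, by the L\"owenheim-Skolem argument \cite[Lemma~3.6]{G1}, a member $S$ of $\Conc\cV$ of size at most $\kappa$ has a lifting in~$\cV$ of size at most~$\kappa$. This is a quotient of $F_\cV(\kappa)$. The corresponding quotient of any lifting of $\Conc F_\cV(\kappa)$ is a lifting of~$S$.
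\end{proof}

We also use Hajnal's free set theorem~\cite{Ha}: if $\mu<\kappa$ are infinite cardinals and $\Phi$ assigns to each $t<\kappa$ a subset of $\kappa$ of size less than~$\mu$, then there is $X\subseteq\kappa$ of size~$\kappa$ such that $t'\notin\Phi(t)$ for all distinct $t,t'\in X$.

\section{Liftings}\label{S:Liftings}

In this section, $\lambda$ is an infinite cardinal, $\kappa=\lambda^{++}$, and $\cV$, $\cW$ are varieties with at most $\lambda$ operation symbols. Let $\cA$ be the category of the algebras $F_\cV(n)$, for $0<n<\omega$, and of the homomorphisms that preserve the first generator, denoted by~$\bullet$. Up to Theorem~\ref{T:bound} we assume that
\begin{equation}\label{E:hyp}
\text{for $A$ in $\cA$, every lifting of $\Conc A$ in $\cW$ has at most $\lambda$ elements,}
\end{equation}
and that we are given $B\in\cW$ with an isomorphism $\xi\colon\Conc B\to\Conc F_\cV(\kappa)$.

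A \emph{valuation} in an object $A$ of $\cA$ is a map $p\colon\kappa\to A$. It extends to a homomorphism $\bar p\colon F_\cV(\kappa)\to A$, and we call $p$ \emph{generating} if $\bar p$ is onto. We say that $p$ \emph{lives on} $Y\subseteq\kappa$ if it takes the value $\bullet$ outside~$Y$, and that $p$ is \emph{bounded} if it lives on some ordinal less than~$\kappa$. If $p$ and $q$ live on disjoint sets, then $p+q$ is the valuation that agrees with each of them on its own set and is $\bullet$ elsewhere.

For $b,c\in B$, put
\[
\delta_p(b,c)=(\Conc\bar p)\bigl(\xi(\Theta_B(b,c))\bigr),
\]
and write $b\equiv_pc$ if $\delta_p(b,c)=0$. Choose a finite set $\sigma(b,c)\subseteq\kappa$ such that $\xi(\Theta_B(b,c))$ is generated by pairs of terms in variables from $\sigma(b,c)$. The following facts are immediate.
\begin{enumerate}
\item[(V1)] The value $\delta_p(b,c)$ depends only on the restriction of $p$ to $\sigma(b,c)$.
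\item[(V2)] We have $\delta_{fp}=(\Conc f)\circ\delta_p$ for every $f\colon A\to A'$ in~$\cA$.
\item[(V3)] The relation $\equiv_p$ is the congruence of $B$ that corresponds to $\ker\bar p$, and $\delta_p(b,c)$ depends only on the classes of $b$ and~$c$. If $p$ is generating, then $\delta_p$ induces an isomorphism $\Conc(B/{\equiv_p})\to\Conc A$.
\end{enumerate}

\begin{lemma}\label{L:cover}
Let $A$ be an object of $\cA$ and let $\eta<\kappa$. There are an ordinal $\eta'$ with $\eta<\eta'<\kappa$, a generating valuation $p$ in $A$ living on $[\eta,\eta')$, and a set $C\subseteq B$ of size at most~$\lambda$, such that $C$ meets every class of $\equiv_{p+q}$ for every bounded $q$ living on $[\eta',\kappa)$.
\end{lemma}

\begin{proof}
Suppose not. We construct increasing ordinals $\eta_i<\kappa$, generating valuations $p_i$ living on $[\eta,\eta_i)$, and elements $b_i\in B$, for $i<\lambda^+$. Start with any such $\eta_0$ and~$p_0$. The triple $(\eta_i,p_i,\{b_j\mid j<i\})$ does not satisfy the conclusion. So there are a bounded $q$ living on $[\eta_i,\kappa)$ and an element $b_i$ such that, with $p_{i+1}=p_i+q$, we have $b_i\not\equiv_{p_{i+1}}b_j$ for all $j<i$. Choose $\eta_{i+1}>\eta_i$ so large that $q$ lives on it and that it contains all $\sigma(b_i,b_j)$, for $j<i$. At limit stages take the supremum of the ordinals and the union of the restrictions of the $p_j$ to~$\eta_j$, completed by~$\bullet$.

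In the same way we obtain a generating valuation $p$ that agrees with each $p_i$ on~$\eta_i$. By (V1), the $b_i$ are pairwise distinct modulo $\equiv_p$. By (V3), this contradicts~\eqref{E:hyp}.
\end{proof}

The conclusion of Lemma~\ref{L:cover} persists when $\eta'$ and $C$ are enlarged. Applying it repeatedly, we obtain for all $i<\lambda^+$ pairwise disjoint bounded intervals $Z_i\subseteq\kappa$, subalgebras $C_i$ of $B$ of size at most~$\lambda$, and valuations $p_A^i$ in $A$ living on~$Z_i$, such that $C_i$ meets every class of $\equiv_{p_A^i+q}$, for every $A$ and every bounded $q$ living above~$Z_i$. Fix $\zeta<\kappa$ that contains every $Z_i$ and every $\sigma(c,c')$ with $c,c'\in\bigcup_{i<\lambda^+}C_i$.

A \emph{datum} over $A$ is a pair $x=(b,q)$, where $b\in B$ and $q$ is a bounded valuation in $A$ living on $[\zeta,\kappa)$. Put $fx=(b,fq)$ for $f\colon A\to A'$ in~$\cA$. For each $i<\lambda^+$ choose $c_i(x)\in C_i$ with $b\equiv_{p_A^i+q}c_i(x)$. For data $x,x'$ over $A$, put
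\[
d_i(x,x')=\delta_{p_A^i}\bigl(c_i(x),c_i(x')\bigr).
\]
For $b\in B$, let $S(b)$ be the union of the sets $\sigma(c,c')$ with $c,c'\in\{b\}\cup\bigcup_{n<\omega}C_n$. It has at most $\lambda$ elements. An index $i$ is \emph{free for $b$} if $\omega\le i<\lambda^+$ and $Z_i\cap S(b)=\emptyset$. All indices, with at most $\lambda$ exceptions, are free for~$b$.

\begin{lemma}\label{L:key}
Let $f\colon A\to A'$ in $\cA$, let $x=(b,q)$ and $x'=(b',q')$ be data over~$A$, and let $i$ be free for $b$ and~$b'$. Then, for all but finitely many $n<\omega$,
\[
d_i(fx,fx')=(\Conc f)\bigl(d_n(x,x')\bigr).
\]
\end{lemma}

\begin{proof}
Put $c=c_i(fx)$ and $c'=c_i(fx')$. Let $n<\omega$ be such that $Z_n$ misses the finite set $\sigma(b,c)\cup\sigma(b',c')\cup\sigma(c,c')$. Put $e=c_n(x)$, $e'=c_n(x')$, and $p=fp_A^n+p_{A'}^i$.

As $Z_n$ misses $\sigma(b,c)$, we have $b\equiv_{p+fq}c$. By (V2), $b\equiv_{fp_A^n+fq}e$, and as $Z_i$ misses $\sigma(b,e)$ this gives $b\equiv_{p+fq}e$. Hence $c\equiv_{p+fq}e$. Since $\sigma(c,e)\subseteq\zeta$, it follows that $c\equiv_pe$. Likewise $c'\equiv_pe'$. Finally, $Z_n$ misses $\sigma(c,c')$ and $Z_i$ misses $\sigma(e,e')$, so
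\[
\delta_{p_{A'}^i}(c,c')=\delta_p(c,c')=\delta_p(e,e')=\delta_{fp_A^n}(e,e').
\]
Now apply (V2).
\end{proof}

Taking for $f$ the identity, we see that the sequence $(d_n(x,x'))_{n<\omega}$ is eventually constant. Its eventual value $d(x,x')$ equals $d_i(x,x')$ for every $i$ that is free for $b$ and~$b'$. So Lemma~\ref{L:key} yields
\begin{equation}\label{E:natural}
d(fx,fx')=(\Conc f)\bigl(d(x,x')\bigr).
\end{equation}
Let $R_A\in\cW$ be the reduced product of the algebras $C_n/{\equiv_{p_A^n}}$, for $n<\omega$, modulo the filter of cofinite sets. Let $[x]\in R_A$ be the class of the sequence $(c_n(x))_{n<\omega}$. Then $d(x,x')$ depends only on $[x]$ and $[x']$, and it is zero if and only if $[x]=[x']$.

\begin{lemma}\label{L:classes}
Let $q,q'$ be bounded valuations in $A$ living on $[\zeta,\kappa)$.
\begin{enumerate}
\item The map $\varphi_q\colon B\to R_A$, $b\mapsto[(b,q)]$ is a homomorphism, and
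$d(\varphi_q(b),\varphi_q(b'))=\delta_q(b,b')$ for all $b,b'\in B$.
\item If $q$ and $q'$ agree on $S(b)$, then $\varphi_q(b)=\varphi_{q'}(b)$.
\item There are at most $\lambda^+$ classes $[x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The congruences $\equiv_{p_A^n+q}$ and $\equiv_{p_A^n}$ agree on $C_n$, so $B/{\equiv_{p_A^n+q}}$ is canonically isomorphic to $C_n/{\equiv_{p_A^n}}$. Hence $\varphi_q$ is a homomorphism. Moreover, by (V1) and (V3), $d_n((b,q),(b',q))=\delta_{p_A^n+q}(b,b')$, which equals $\delta_q(b,b')$ when $Z_n$ misses $\sigma(b,b')$. This proves~(1). Statement (2) follows from~(V1).

If $i$ is free for the first entries of $x$ and $x'$, and $c_i(x)=c_i(x')$, then $d(x,x')=0$. So each $i<\lambda^+$ accounts for at most $\lambda$ classes. This proves~(3).
\end{proof}

By (3) and the regularity of $\kappa$, there is $\zeta'$ with $\zeta\le\zeta'<\kappa$ and the following property, for every~$A$: a class that has a representative whose valuation lives on $[\zeta',\kappa)$ has, for each $\eta<\kappa$, a representative whose valuation lives on $[\eta,\kappa)$. Let $\Psi(A)\subseteq R_A$ be the set of these classes.

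\begin{lemma}\label{L:directed}
Every finite subset of $\Psi(A)$ is contained in $\varphi_q(B)$, for some bounded generating valuation $q$ living on $[\zeta',\kappa)$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_k\in\Psi(A)$. By induction on $t<\kappa$, choose pairwise disjoint bounded intervals $Y_t\subseteq[\zeta',\kappa)$, valuations $q_0^t,\dots,q_k^t$ living on~$Y_t$, and elements $b_1^t,\dots,b_k^t$ of $B$, such that $q_0^t$ is generating and $u_j=[(b_j^t,q_j^t)]$ for $1\le j\le k$. Let $\Phi(t)$ be the set of all $t'$ such that $Y_{t'}$ meets some $S(b_j^t)$. It has at most $\lambda$ elements, so there are distinct $t_0,\dots,t_k$ with $t_l\notin\Phi(t_j)$ for $l\ne j$. The valuation $q=q_0^{t_0}+\dots+q_k^{t_k}$ is generating, and it agrees with $q_j^{t_j}$ on $S(b_j^{t_j})$. By Lemma~\ref{L:classes}(2), $u_j=\varphi_q(b_j^{t_j})$.
\end{proof}

\begin{theorem}\label{T:bound}
Let $\lambda$ be an infinite cardinal and let $\cV$, $\cW$ be varieties with at most $\lambda$ operation symbols. Assume that, for $0<n<\omega$, every lifting of $\Conc F_\cV(n)$ in $\cW$ has at most $\lambda$ elements. Then $\crit{\cV}{\cW}\le\lambda^{++}$ or $\Conc\cV\subseteq\Conc\cW$.
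\end{theorem}

\begin{proof}
Assume that $\crit{\cV}{\cW}>\kappa=\lambda^{++}$. By Lemma~\ref{L:free}, $B$ and $\xi$ exist. By Lemma~\ref{L:directed}, $\Psi(A)$ is a subalgebra of~$R_A$, so it belongs to~$\cW$.

If $q$ is generating, then by Lemma~\ref{L:classes}(1) and (V3) the equivalence
\[
\Theta(u,v)\le\bigvee_{j<k}\Theta(u_j,v_j)\quad\Longleftrightarrow\quad d(u,v)\le\bigvee_{j<k}d(u_j,v_j)
\]
holds in $\varphi_q(B)$, and the values of $d$ on $\varphi_q(B)$ join-generate $\Conc A$. Every finitely generated subalgebra of $\Psi(A)$ lies in such an algebra $\varphi_q(B)\subseteq\Psi(A)$. So the equivalence holds in $\Psi(A)$, and $d$ induces an isomorphism $\Conc\Psi(A)\to\Conc A$.

For $f\colon A\to A'$ in $\cA$, define $\Psi(f)\colon\Psi(A)\to\Psi(A')$ by $[x]\mapsto[fx]$. This map is well defined by~\eqref{E:natural}. It is a homomorphism by Lemma~\ref{L:directed}, because $\Psi(f)\circ\varphi_q=\varphi_{fq}$. Thus $\Psi\colon\cA\to\cW$ is a functor, and $\Conc\circ\Psi$ is naturally isomorphic to $\Conc$ by~\eqref{E:natural}.

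For each infinite cardinal $\mu$, the algebra $F_\cV(\mu)$ is the direct limit of a diagram in~$\cA$, indexed by the finite subsets of $\mu$ that contain~$0$. The direct limit of the image of this diagram under $\Psi$ is a lifting of $\Conc F_\cV(\mu)$ in~$\cW$. We conclude by Lemma~\ref{L:free}.
\end{proof}

The next lemma shows that the hypothesis is automatic for the varieties $\cW$ considered in~\cite{G1}.

\begin{lemma}\label{L:residual}
Let $m<\omega$ and let $A$ be a subdirect product of algebras with at most $m$ elements. Then $\card A\le\aleph_0+\card\Conc A$.
\end{lemma}

\begin{proof}
Closing off in $\omega$ steps, we find $C\subseteq A$, of size at most $\aleph_0+\card\Conc A$, such that for all $c_1,\dots,c_k\in C$ (with $k\ge0$) and all $a\in A$ there is $a'\in C$ with $\Theta_A(a',c_j)=\Theta_A(a,c_j)$ for each~$j$. The set $K$ of all congruences with at most $m$ classes is closed in $2^{A\times A}$, hence compact.

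Fix $a\in A$. Given $\theta\in K$, let $c_1,\dots,c_k\in C$ represent the $\theta$-classes that meet~$C$. The corresponding $a'$ is $\theta$-related to some $c_j$, hence so is~$a$. Thus the open sets $\{\theta\in K\mid(a,c)\in\theta\}$, for $c\in C$, cover~$K$. Now let $c_1,\dots,c_k$ define a finite subcover and take the corresponding~$a'$. Every $\theta\in K$ contains some $(a,c_j)$, hence also $(a',c_j)$ and $(a,a')$. As $\bigcap K$ is the identity relation, $a=a'\in C$.
\end{proof}

By Theorem~\ref{T:bound} with $\lambda=\aleph_0$, Lemma~\ref{L:residual}, and J\'onsson's Lemma, we obtain the following.

\begin{corollary}\label{C:bound}
Let $\cV$ and $\cW$ be varieties of countable type. In each of the following cases, $\crit{\cV}{\cW}\le\aleph_2$ or $\Conc\cV\subseteq\Conc\cW$.
\begin{enumerate}
\item The sizes of the subdirectly irreducible members of $\cW$ have a finite bound. This holds if $\cW$ is finitely generated and congruence-distributive.
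\item The variety $\cV$ is locally finite, and every member of $\cW$ with finitely many congruences is countable.
\end{enumerate}
\end{corollary}

\section{Connectivity systems}\label{S:Systems}

An \emph{$\omega$-sentence} is a first-order sentence $\phi$ in a finite relational language that contains unary symbols $N,O,U$ and a binary symbol~$S$. For $r\subseteq\omega$, an \emph{$r$-model} of $\phi$ is a model in which $O,U\subseteq N$, $S\subseteq N^2$, and $(N;O,S,U)$ is isomorphic to $\omega$ with $\{0\}$, the successor relation, and~$r$. Let $h(\phi,r)$ be the least infinite $\kappa$ such that $\phi$ has no $r$-model of size at least~$\kappa$, or $\infty$ if there is none. By the L\"owenheim-Skolem Theorem, ``at least'' may be omitted. By \emph{$\omega$-logic} we mean the case $r=\emptyset$, where there is no parameter.

We translate these notions into the connectedness of a graph. A \emph{condition} is a finite, possibly empty, conjunction of atomic formulas, equalities included.

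\begin{definition}
A \emph{system} $\Sigma$ consists of a finite relational language, a finite set of \emph{states} $s$, each with a condition $\gamma_s(\vec x)$ in $k_s$ variables, and a finite set of \emph{rules} $\rho=(s,t,\psi(\vec x,\vec y,\vec z))$. Here $s,t$ are states, $\psi$ is a condition, and $\vec x$, $\vec y$ have lengths $k_s$, $k_t$. We require the following.
\begin{enumerate}
\item Exactly one state, the \emph{root}, has $k_s=0$. Its condition is empty.
\item There is a distinguished state with one variable and empty condition. For each relation symbol $R$ there is a state, also called~$R$, with condition $R(\vec x)$.
\item The set of rules is closed under \emph{reversal}, that is, under exchanging $s$ with~$t$ and $\vec x$ with~$\vec y$.
\end{enumerate}
For a structure $Q$, the graph $\Gamma(Q)$ has as vertices the pairs $(s,\vec a)$ with $Q\models\gamma_s(\vec a)$. The root gives one vertex~$o$, and we identify the vertices of the distinguished state with the elements of~$Q$. A \emph{$\rho$-witness} from a vertex $(s,\vec a)$ to a vertex $(t,\vec b)$ is a tuple $(\vec a,\vec b,\vec c)$ that satisfies~$\psi$. Two vertices are adjacent if there is a witness from one to the other.

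A structure \emph{avoids} a set $\Delta$ of conditions if no member of $\Delta$ is satisfiable in it. Let $h(\Sigma,\Delta)$ be the least infinite $\kappa$ for which there is no structure $Q$ of size at least~$\kappa$ that avoids $\Delta$ and has $\Gamma(Q)$ connected, or $\infty$ if there is no such~$\kappa$.
\end{definition}

\begin{lemma}\label{L:system}
For every $\omega$-sentence $\phi$ and every $r\subseteq\omega$ there are $\Sigma$ and $\Delta$ with $h(\Sigma,\Delta)=h(\phi,r)$. If $r=\emptyset$, we can take $\Delta=\emptyset$.
\end{lemma}

\begin{proof}
We may assume that $\phi$ says that $O$ is a one-element subset of $N$, that $S$ is the graph of a one-to-one map $N\to N-O$, and that $U$ and a new predicate $U'$ are complementary subsets of~$N$. If $r=\emptyset$, we let it say that $U$ is empty.

We apply the usual Morleyization. Write $\phi$ with $\neg,\wedge,\exists$, let $\vec x$ list its variables, and add a symbol $R_\theta(\vec x)$ for each subformula~$\theta$. Take the universal closures of $R_\phi$ and of
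\begin{gather*}
R_\theta\leftrightarrow\theta\quad(\theta\text{ atomic}),\qquad
R_{\theta\wedge\theta'}\leftrightarrow R_\theta\wedge R_{\theta'},\qquad
R_{\exists x_i\theta}\leftrightarrow\exists x_iR_\theta,\\
\neg(R_\theta\wedge R_{\neg\theta}),\qquad R_\theta\vee R_{\neg\theta}.
\end{gather*}
Their models are the definitional expansions of the models of~$\phi$. They amount to finitely many axioms $\forall\vec y\,(\gamma\to\bigvee_j\exists\vec z\,\psi_j)$, where $\gamma$ and the $\psi_j$ are conditions, $\vec y$ is nonempty, and the disjunction may be empty.

For each such axiom, take a state with condition $\gamma$ and, for each $j$, a rule with condition $\psi_j$ from the root to this state. Take one more state with condition $N(x)$, a rule from the root to it with condition $O(y)$, and a rule from it to itself with condition $S(x,y)$. Add the states required by~(2), joined to the root by rules with empty condition, and close under reversal. Then $\Gamma(Q)$ is connected if and only if $Q$ satisfies the axioms and $(N;O,S)$ is standard.

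If $r\ne\emptyset$, let $\Delta$ consist of the conditions
\[
O(x_0)\wedge S(x_0,x_1)\wedge\dots\wedge S(x_{n-1},x_n)\wedge U_n(x_n)\qquad(n<\omega),
\]
where $U_n$ is $U'$ for $n\in r$ and $U$ for $n\notin r$.
\end{proof}

\section{Finitely generated varieties with large critical points}\label{S:FG}

Let $T=\{0,1,-1\}$, with multiplication and the constants $0$ and~$1$, and let $\cT$ be the variety generated by~$T$. Its members are commutative monoids with zero that satisfy $x^3=x$.

Fix a system $\Sigma$. Let $Q$ be a structure, let $P$ be the vertex set of $\Gamma(Q)$, let $M\in\cT$, and let $\mu\colon Q\to M$ be a map. The universe of the algebra $B(Q,\mu,M)$ is $P\times M$, with $P\times\{0\}$ collapsed to a point~$0$. We write $[p,x]$ for the class of $(p,x)$. The constants are $0$ and $1=[o,1]$. The other operations are
\begin{align*}
\pi[p,x]&=[o,x],\\
[p,x]\tl[q,y]&=[p,xy^2],\\
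[p,x]\wedge[q,y]&=[p,x^2y^2]&&\text{if }p=q,\\
[p,x]*[a,y]&=[o,x\mu(a)y^2]&&\text{if }p=o\text{ and }a\in Q,\\
[p,x]\diamond[a,y]&=[p,x^2\mu(a)y^2]&&\text{if }a\in Q,
\end{align*}
together with, for each state $s$ other than the root and each rule $\rho$,
\begin{align*}
\tau_s([a_1,x_1],\dots,[a_k,x_k])&=[(s,\vec a),x_1^2\cdots x_k^2],\\
e_\rho([p,x],[c_1,y_1],\dots,[c_l,y_l])&=[q,xy_1^2\cdots y_l^2].
\end{align*}
The formula for $\tau_s$ applies if $(s,\vec a)$ is a vertex, and the one for $e_\rho$ applies if $\vec c$ is a $\rho$-witness from $p$ to~$q$. Whenever a side condition fails, the value is~$0$. Note that $0$ is absorbing for every operation.

We call the algebras $B(Q,\mu,T)$ \emph{standard}, and we denote by $\cW_\Sigma$ the variety that they generate.

\begin{lemma}\label{L:fg}
The variety $\cW_\Sigma$ has finite type and is finitely generated.
\end{lemma}

\begin{proof}
Let $m$ be the product of the largest arity and the largest $k_s$. Up to isomorphism there are finitely many standard algebras with $\card Q\le m+3$, and they are finite. We show that they generate~$\cW_\Sigma$.

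The \emph{entries} of a nonzero element $[(s,\vec a),x]$ of $B(Q,\mu,T)$ are the~$a_i$. Let $X\subseteq Q$ have at most $m$ elements. Form $Q'$ by identifying the elements of $Q-X$ that have the same image under~$\mu$, and give $Q'$ the images of the relations of~$Q$. The projection $Q\to Q'$ preserves atomic formulas, and it reflects those with arguments in~$X$. It induces a map $g\colon B(Q,\mu,T)\to B(Q',\mu',T)$ with $g^{-1}(0)=\{0\}$. For a basic operation~$f$, we have $f(g\vec u)=gf(\vec u)$ if $f(\vec u)\ne0$, and also if all entries of the $u_i$ are in~$X$.

Suppose that $t(\vec u)\ne t'(\vec u)$ for terms $t,t'$, with $t(\vec u)\ne0$, say. All subterms of $t$ have nonzero values, so $t(g\vec u)=gt(\vec u)\ne0$ for every choice of~$X$. If $t'(\vec u)\ne0$, let $X$ consist of the entries of $t(\vec u)$ and $t'(\vec u)$. Otherwise take a minimal subterm of $t'$ with value~$0$, and let $X$ consist of the entries of the values of its immediate subterms, if any. This subterm still has the value $0$ at $g\vec u$, so $t'(g\vec u)=0$. In both cases $t(g\vec u)\ne t'(g\vec u)$.
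\end{proof}

\begin{lemma}\label{L:lower}
If $\aleph_0\le\kappa<h(\Sigma,\emptyset)$, then $\Conc F_\cT(\kappa)$ has a lifting in $\cW_\Sigma$.
\end{lemma}

\begin{proof}
Put $M=F_\cT(\kappa)$. Choose $Q$ of size at least $\kappa$ with $\Gamma(Q)$ connected, and a surjection $\mu\colon Q\to M$. Put $B=B(Q,\mu,M)$. Every homomorphism $g\colon M\to M'$ in $\cT$ induces a homomorphism $B\to B(Q,g\mu,M')$. Those with $M'=T$ separate the points of~$B$, so $B\in\cW_\Sigma$. Taking $M'=M/\theta$, we see that each $\theta\in\Con M$ gives a congruence $\widehat\theta$ of~$B$. It relates $[p,x]$ and $[q,y]$ if and only if either $p=q$ and $x\mathrel\theta y$, or $x\mathrel\theta0\mathrel\theta y$. The map $\theta\mapsto\widehat\theta$ is an order-embedding.

Let $\beta\in\Con B$, and put $\theta_p=\{(x,y)\mid[p,x]\mathrel\beta[p,y]\}$ for $p\in P$. The operations $e_\rho$ show that $\theta_p=\theta_q$ for adjacent $p$ and~$q$. So all $\theta_p$ are equal to one relation~$\theta$. It is a congruence of $M$, because $[o,x]*[a,1]=[o,x\mu(a)]$ and $\mu$ is onto. If $[p,x]\mathrel\beta[q,y]$ with $p\ne q$, then applying $u\mapsto u\wedge[p,1]$ gives $x^2\mathrel\theta0$. Hence $x=x^3\mathrel\theta0$, and likewise $y\mathrel\theta0$. Thus $\beta=\widehat\theta$.
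\end{proof}

For the converse, let $G$ be an elementary abelian $2$-group of uncountable size~$\kappa$, and let $G^0$ be $G$ with a zero adjoined. Embed $G$ into some $\{1,-1\}^I$. Then $G^0$ is a quotient of the subalgebra of $T^I$ consisting of $G$ and all tuples with a zero coordinate, so $G^0\in\cT$. Its congruence lattice is $(\Sub G)\oplus1$, where $\Sub G$ is the subgroup lattice.

\begin{lemma}\label{L:upper}
If $\Conc G^0$ has a lifting $B$ in $\cW_\Sigma$, then $\kappa<h(\Sigma,\emptyset)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a transfer principle.} In a standard algebra, $x\tl y$ is $x$ if $y\neq0$, and $0$ otherwise. So $\cW_\Sigma$ satisfies $x\tl1=x\tl x=x$, $(x\tl y)\tl y=x\tl y$, and
\[
f(\dots,x\tl y,\dots)=f(\dots,x,\dots)\tl y
\]
for every place of every basic operation~$f$. As $x\tl1=x$ and $x\tl0=0$, the pair $(0,1)$ generates the largest congruence of~$B$.

Let $b\in B$, and let $I$ be the range of the idempotent map $x\mapsto x\tl b$. By the identities above, the kernel of this map and the relation $I^2\cup\mathrm{id}_B$ are congruences. Their join contains $(1,1\tl b)$ and $(1\tl b,0)$, so it is the largest congruence. The latter is join-irreducible, so it equals one of the two. In the first case $b=b\tl b=0\tl b=0$. In the second case $I=B$. Hence $x\tl b=x$ whenever $b\ne0$.

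It follows that every implication
\[
(t_1\ne0\text{ and }\dots\text{ and }t_n\ne0)\ \Longrightarrow\ u=v
\]
between terms that holds in all standard algebras also holds in~$B$. Indeed, in all these algebras it is equivalent to the identity obtained by applying $\tl\,t_1,\dots,\tl\,t_n$ to both $u$ and~$v$. The conclusion may also be $u\ne0$, which means $1\tl u=1$, or ``false'', which means $0=1$. We refer to this as \emph{transfer}.

\emph{Step 2: the fibers.} Put $\nu x=x\wedge x$ and $\alpha=\ker\nu$. The identities $\nu f(\dots,x,\dots)=\nu f(\dots,\nu x,\dots)$ show that $\alpha$ is a congruence. By transfer and the identity $x\wedge y=\nu x\wedge\nu y$, the set $\{0\}$ is an $\alpha$-class, and nonzero elements $x,y$ are $\alpha$-related if and only if $x\wedge y\ne0$. We call the other $\alpha$-classes \emph{fibers}. Thus ``$x$ and $y$ lie in the same fiber'' can be used in transfer.

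A congruence not below $\alpha$ contains a pair $(x,y)$ with $x\ne0$ and $x\wedge y=0$. It then contains $(1\tl(x\wedge x),1\tl(x\wedge y))=(1,0)$. So $\alpha$ is the coatom of $\Con B$, and $[0,\alpha]\cong\Sub G$.

If $E$ is a fiber with more than one element, then restriction to $E$ is one-to-one on $[0,\alpha]$. To see this, view it as a complete lattice homomorphism $\chi$ on $\Sub G$. Suppose that $\chi\langle g\rangle=0$ for some $g\ne1$. For each $g'\notin\langle g\rangle$ we get $\chi\langle g'\rangle=\chi\langle g,g'\rangle=\chi\langle gg'\rangle$, and this is zero because $\langle g'\rangle\cap\langle gg'\rangle$ is trivial. Hence $\chi(G)=0$, a contradiction. Now if $X,Y\in\Sub G$ and $g\in X-Y$, then $\chi\langle g\rangle$ is nonzero, below $\chi(X)$, and disjoint from $\chi(Y)$.

\emph{Step 3: the structure $Q$.} Let $\iota$ be the operation $\tau_s$ of the distinguished state. It satisfies $\iota\iota x=\nu\iota x=\iota x$. Put $Q=\{a\in B\mid a=\iota a\ne0\}$, and let $R(\vec a)$ hold in $Q$ if $\tau_R(\vec a)\ne0$. For $a,b\in Q$ we have $a=b$ if and only if $a\wedge b\ne0$. So each atomic formula about elements of $Q$ has the form $t\ne0$. In a standard algebra, the same inequation expresses the same formula about first coordinates.

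By transfer, for $\vec a$ in $Q$, we have $\tau_s(\vec a)\ne0$ if and only if $p=(s,\vec a)$ is a vertex of $\Gamma(Q)$. In this case put $\widehat p=\tau_s(\vec a)$, and put $\widehat o=1$. Let $B_p$ be the fiber of~$\widehat p$. Again by transfer, distinct vertices have distinct fibers, and $\pi\widehat p=1$. Moreover, for each $a\in Q$ with $1*a\ne0$, the map $\sigma_a\colon x\mapsto x*a$ is a permutation of $B_o$ whose square is the identity.

The identity $f(\dots,x,\dots)=f(\dots,\nu x,\dots)$ holds at all places except the first places of $\pi$, $\tl$, $e_\rho$, and~$*$. A basic translation that is not constant on a fiber $E$ maps $E$ into a fiber, so its values on $E$ are nonzero. By transfer, it is therefore of one of the following kinds:
\begin{enumerate}
\item[(a)] the identity map $x\mapsto x\tl b$;
\item[(b)] the map $\pi$, which sends $E$ into $B_o$;
\item[(c)] a map $x\mapsto e_\rho(x,\vec u)$, where $\iota\vec u$ is a $\rho$-witness from a vertex $p$ to a vertex~$q$, $E=B_p$, and the image lies in $B_q$;
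\item[(d)] a map $\sigma_a$, where $E=B_o$.
\end{enumerate}
In a standard algebra, as long as the values are nonzero, the first three kinds leave the second coordinate unchanged, and the fourth multiplies it by~$\mu(a)$. Let $t$ be a composite of basic translations that maps $E$ into itself and is not constant on~$E$. All its factors are of the kinds (a)--(d). By transfer, $t$ is the identity on $E$ if no factor is of kind~(d), and if $E=B_o$ then $t$ agrees on $E$ with the product of its factors of kind~(d).

\emph{Step 4: the size of $Q$.} If $B_o$ has more than one element, put $E=B_o$ and let $H$ be the group generated by the~$\sigma_a$. Otherwise kind (d) does not occur; in that case let $E$ be any fiber with more than one element, and let $H$ be trivial. By Lemma~\ref{L:restrict} and Steps 2 and~3, the lattice $L$ of $H$-invariant equivalence relations on $E$ is isomorphic to $\Sub G$.

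As $L$ has $\kappa$ compact elements, $\card E\ge\kappa$. The partition lattice of the set of $H$-orbits is an interval of~$L$. As the partition lattice of a four-element set is not modular, there are at most three orbits. Hence $\card H\ge\kappa$. Therefore $E=B_o$ and $\card Q\ge\kappa$.

\emph{Step 5: connectedness.} Suppose that $H$ fixes $1$. Then the partition $\{\{1\},E-\{1\}\}$ is a coatom of~$L$. Each of its complements has a single nontrivial class $\{1,x\}$, where $x$ is fixed by~$H$. So it has at most two complements, whereas a maximal subgroup of $G$ has infinitely many. Hence there is $a\in Q$ with $1*a\notin\{0,1\}$. By transfer, for every vertex~$p$, we have $\widehat p\diamond a\in B_p$ and $\pi(\widehat p\diamond a)=1*a\ne\pi\widehat p$. So every $B_p$ has more than one element.

Let $\beta$ be the equivalence relation whose nontrivial classes are the $B_p$ with $p$ in the connected component of~$o$. By (a)--(d), $\beta$ is a congruence. It is below $\alpha$ and agrees with $\alpha$ on~$B_o$, so $\beta=\alpha$ by Step~2. Therefore $\Gamma(Q)$ is connected.
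\end{proof}

Since $\card\Conc G^0=\kappa$, Lemmas~\ref{L:free}, \ref{L:lower}, and~\ref{L:upper} give the following.

\begin{theorem}\label{T:FG}
If $h(\Sigma,\emptyset)>\aleph_0$, then $\crit{\cT}{\cW_\Sigma}=h(\Sigma,\emptyset)$.
\end{theorem}

\section{Congruence-distributive varieties with large critical points}\label{S:CD}

We now replace the groups in the fibers by Boolean algebras. Let $D$ be the eight-element Boolean algebra and fix a four-element subalgebra~$D'$. Expand $D$ by the operation
\[
g(x,y)=\begin{cases}1&\text{if }x\ne0\text{ and }y\notin D',\\0&\text{otherwise,}\end{cases}
\]
and let $\cD$ be the variety that it generates. The maps $g(-,y)$ preserve $0$ and joins. With $+$ denoting symmetric difference, $D$ also satisfies
\[
g(x,y)+g(x,y')\le g(y+y',y)\vee g(y+y',y').
\]
So the congruences of any $M\in\cD$ correspond to the ideals closed under all maps $g(-,y)$. A subalgebra of $D$ is simple unless it lies in $D'$, in which case $g$ is zero on it. By J\'onsson's Lemma, all subdirectly irreducible members of $\cD$ are simple.

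For $M\in\cD$, let $M^+$ be the Boolean algebra $\{0,1\}\times M$, expanded by the constant $(1,0)$ and the operations $c(i,x)=(i,i)$ and $g((i,x),(j,y))=(0,g(x,y))$. Then $\Con M^+\cong(\Con M)\oplus1$. Let $\cD^+$ be the variety generated by~$D^+$. It is finitely generated and congruence-distributive. It contains every $M^+$, because $M\mapsto M^+$ preserves embeddings and surjections, and $(D^I)^+$ embeds into $(D^+)^I$ for $I\neq\emptyset$.

Fix $\Sigma$ and $\Delta$. Let $Q$ be a structure, choose a linear order on the vertex set $P$ of $\Gamma(Q)$, let $M\in\cD$, and let $\mu\colon Q\to M$. The algebra $B'(Q,\mu,M)$ is the lexicographically ordered lattice $P\times M$, expanded by the constant $0=(o,0)$ and the operations
\begin{gather*}
\neg(p,x)=(p,\neg x),\qquad\pi(p,x)=(o,x),\\
w((p,x),(q,y),u,v)=\begin{cases}u&\text{if }p=q,\\v&\text{otherwise,}\end{cases}\\
(p,x)*(a,y)=(o,g(x,\mu(a))),\\
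\tau_s((a_1,x_1),\dots,(a_k,x_k))=((s,\vec a),0),\\
e_\rho((p,x),(c_1,y_1),\dots,(c_l,y_l))=(q,x).
\end{gather*}
The last three have the same side conditions as in Section~\ref{S:FG}, and the value $0$ when these fail. In this section the \emph{standard} algebras are the $B'(Q,\mu,D)$ such that $Q$ avoids~$\Delta$, for all choices of the order. Let $\cW'_{\Sigma,\Delta}$ be the variety that they generate.

This variety has finite type, and it is congruence-distributive because its members have lattice reducts. In a standard algebra, $n$ elements involve a number of elements of $Q$ that is bounded in terms of~$n$. If $P_0$ is the set of vertices built from these elements, then $P_0\times D$ is a subalgebra. So there are finitely many $n$-generated subalgebras of standard algebras up to isomorphism, all of them finite. Thus $\cW'_{\Sigma,\Delta}$ is locally finite.

\begin{lemma}\label{L:lowerCD}
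If $\aleph_0\le\kappa<h(\Sigma,\Delta)$, then $\Conc F_{\cD^+}(\kappa)$ has a lifting in $\cW'_{\Sigma,\Delta}$.
\end{lemma}

\begin{proof}
Let $M=F_\cD(\kappa)$, with generators $x_t$. Choose $Q$ avoiding $\Delta$, with $\Gamma(Q)$ connected, and a surjection $\mu\colon Q\to M$. The homomorphisms $M\to D$ show that $B=B'(Q,\mu,M)$ belongs to $\cW'_{\Sigma,\Delta}$. Because of~$w$, a proper congruence of $B$ relates only elements with the same first coordinate. Because of the~$e_\rho$, it induces the same Boolean congruence on all the sets $\{p\}\times M$. Because of~$*$, this is a congruence of~$M$. Conversely, each congruence of $M$ arises in this way. So $\Con B\cong\Con M^+$.

For an algebra $A$, let $A^\sharp$ be the algebra of locally constant maps $2^\kappa\to A$. It is a direct limit of finite powers of~$A$. In a congruence-distributive variety, $\Conc$ preserves finite products, so $\Conc A^\sharp\cong(\Conc A)^\sharp$. Hence $B^\sharp$ is a lifting of $\Conc(M^+)^\sharp$.

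Finally, $(M^+)^\sharp$ is free in $\cD^+$ on the maps $u_t\colon\varepsilon\mapsto(\varepsilon(t),x_t)$. Indeed, the $c(u_t)$ generate the characteristic functions of all clopen sets, and the $u_t\wedge\neg(1,0)$ generate all constant maps, so the $u_t$ generate the algebra. Any assignment of values in $D^+$ to the $u_t$ is realized by evaluating at a suitable $\varepsilon$ and applying a suitable homomorphism $M\to D$.
\end{proof}

For an uncountable cardinal $\kappa$, let $M_\kappa\in\cD$ be the algebra of all maps $\kappa\to D$ that are equal to some element of $D'$, their \emph{limit}, outside a finite set. This is a condensate of the inclusion $D'\subseteq D$, in the sense of~\cite{G1}. For $d\in D'-\{0,1\}$, the congruence ideal generated by the constant map $d$ consists of all maps with limit at most~$d$. The ideals obtained from $d$ and $\neg d$ intersect in the ideal of all maps with finite support. So $\Con M_\kappa$ has the following properties.
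\begin{enumerate}
\item[(P1)] Every completely meet-irreducible element is a coatom.
\item[(P2)] Some meet of two compact elements is not a join of fewer than $\kappa$ compact elements.
\end{enumerate}

\begin{lemma}\label{L:upperCD}
If $\Conc M_\kappa^+$ has a lifting $B$ in $\cW'_{\Sigma,\Delta}$, then $\kappa<h(\Sigma,\Delta)$.
\end{lemma}

\begin{proof}
Put $\nu x=x\wedge\neg x$. As in Section~\ref{S:FG}, $\alpha=\ker\nu$ is a congruence. In a standard algebra each operation $w(a,b,-,-)$ is a projection. So, for $a,b\in B$, this operation satisfies the identities of a decomposition operation: the relations $w(a,b,u,v)=u$ and $w(a,b,u,v)=v$ between $u$ and $v$ are complementary factor congruences. The largest congruence of $B$ is join-irreducible, so $w(a,b,-,-)$ is a projection. The identities
\[
w(a,b,\nu a,\nu b)=\nu b,\qquad w(a,b,u,v)=w(\nu a,\nu b,u,v),\qquad w(a,a,u,v)=u
\]
show that it is the first projection if and only if $a\mathrel\alpha b$. In particular, every proper congruence is below~$\alpha$. Thus $[0,\alpha]$ is isomorphic to $\Con M_\kappa$ or to $(\Con M_\kappa)\oplus1$, and it satisfies~(P2).

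Let $\Phi$ be a Boolean combination of formulas $\nu t=\nu t'$. By nesting $w$ we obtain a term that equals $u$ when $\Phi$ holds and $v$ otherwise, both in $B$ and in the standard algebras. Hence implications $\Phi\Rightarrow u=v$ transfer from the standard algebras to~$B$. Taking new variables for $u$ and~$v$, we see that universally valid formulas $\Phi$ transfer as well.

Put $Q=\{a\in B\mid a=\iota a\text{ and }(a,0)\notin\alpha\}$, and let $R(\vec a)$ hold if $(\tau_R(\vec a),0)\notin\alpha$. Atomic formulas and side conditions are then formulas of the form~$\Phi$. Call all $\alpha$-classes fibers. Transfer gives the following facts.
\begin{itemize}
\item The structure $Q$ avoids $\Delta$. The vertices $p$ of $\Gamma(Q)$ determine distinct fibers~$B_p$, namely those of $0$ and of the elements $\tau_s(\vec a)$.
\item Each fiber is a Boolean algebra, which $\pi$ maps homomorphically into $B_o$. On $B_o$, the map $\pi$ is the identity, and the maps $x\mapsto x*a$, for $a\in Q$, preserve $0$ and joins.
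\item Each witness from $p$ to $q$ gives, through $e_\rho$, a Boolean isomorphism $B_p\to B_q$ that commutes with~$\pi$. Along a closed path these isomorphisms compose to the identity.
\item On each fiber, every basic translation is constant, or a Boolean polynomial of that fiber, or one of the maps just listed.
\end{itemize}
Call two fibers \emph{linked} if they are equal or if they belong to vertices in the same component of $\Gamma(Q)$. Choose representatives $E_j$, for $j\in J$, of the classes of linked fibers other than the class of~$B_o$. By the facts above, the congruences below $\alpha$ correspond to the families $(I,(I_j)_{j\in J})$, where $I$ is an ideal of $B_o$ closed under all maps $x\mapsto x*a$, and $I_j$ is an ideal of $E_j$ with $\pi(I_j)\subseteq I$. Meets are computed componentwise.

For a compact congruence, the $I_j$ are principal and almost all zero, and $I$ is generated as an ideal by at most $\aleph_0+\card Q$ elements. These properties pass to the meet of two compact congruences. Such a meet is therefore a join of at most $\aleph_0+\card Q$ compact congruences, and it is compact if $B_o$ is trivial. By (P2), $\card Q\ge\kappa$ and $B_o$ is nontrivial. As $Q\ne\emptyset$, the congruence $\alpha$ is proper, so $[0,\alpha]\cong\Con M_\kappa$.

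Let $\beta=(I,(I_j)_{j\in J})$ be maximal subject to $I\ne B_o$. It is completely meet-irreducible in $[0,\alpha]$, hence a coatom by~(P1). The family $(B_o,(I_j)_{j\in J})$ is strictly larger, so it is~$\alpha$. If $j\in J$, then $I_j=E_j$, so $I$ contains the unit of~$B_o$, a contradiction. Hence $J=\emptyset$ and $\Gamma(Q)$ is connected.
\end{proof}

Since $\card\Conc M_\kappa^+=\kappa$, Lemmas~\ref{L:free}, \ref{L:lowerCD}, and~\ref{L:upperCD} give the following.

\begin{theorem}\label{T:CD}
If $h(\Sigma,\Delta)>\aleph_0$, then $\crit{\cD^+}{\cW'_{\Sigma,\Delta}}=h(\Sigma,\Delta)$.
\end{theorem}

\section{Critical points}

It remains to see that the two constructions exhaust the possible values.

\begin{lemma}\label{L:coding}
Let $\cV$ and $\cW$ be varieties of countable type with $\crit{\cV}{\cW}\ge\aleph_0$. Then $\crit{\cV}{\cW}=h(\phi,r)$ for some $\omega$-sentence $\phi$ and some $r\subseteq\omega$. If both varieties are finitely generated and of finite type, we can take $r=\emptyset$. Likewise, $h(\psi)$ has the form $h(\phi,r)$ for every sentence $\psi$ of $L_{\omega_1\omega}$.
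\end{lemma}

\begin{proof}
Let $r$ code the similarity types and the equational theories of $\cV$ and~$\cW$. Besides $N,O,S,U$, we use binary symbols $\in$ and~$J$. Let $\phi$ be the conjunction of a finite fragment of ZFC, large enough to construct free algebras and semilattices of compact congruences, and of the following statements:
\begin{enumerate}
\item $N$, $O$, $S$ are the natural numbers of the model, with zero and successor, and $U$ is the extension of a set of natural numbers;
\item there are a set $X$ and an algebra $B\in\cW$ with $\Conc B\cong\Conc F_\cV(X)$, where the varieties are those coded by~$U$, and $J$ is a bijection from the universe onto the elements of~$X$.
\end{enumerate}
In an $r$-model, the finite sets and finite sequences of the model are the actual ones. So terms, identities, free algebras, and the Mal'cev chains that describe finitely generated congruences are computed correctly. An $r$-model of size $\kappa$ thus yields a lifting of $\Conc F_\cV(\kappa)$ in~$\cW$.

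Conversely, let $B$ be such a lifting, with $\kappa$ infinite. Take a sufficiently large level of the cumulative hierarchy that satisfies the fragment, and an elementary submodel of size $\kappa$ that contains $\kappa\cup\{\kappa,B,r\}$. It expands to an $r$-model of $\phi$, with $X=\kappa$. By Lemma~\ref{L:free}, $\crit{\cV}{\cW}=h(\phi,r)$.

The equational theory of a finite algebra of finite type is recursive. So in the finitely generated case the code can be defined arithmetically inside~$\phi$, and no parameter is needed.

For the last statement, let $r$ code the countably many subformulas of~$\psi$. In~(2), require instead that $X$ carry a structure, together with a satisfaction relation for these subformulas that obeys Tarski's clauses and makes $\psi$ true. In an $r$-model this relation is correct, by induction on subformulas. The rest of the argument is the same.
\end{proof}

\begin{theorem}\label{T:range}
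For an uncountable cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item $\kappa=\crit{\cV}{\cW}$ for some varieties $\cV,\cW$ of countable type;
\item $\kappa=\crit{\cD^+}{\cW}$ for some locally finite congruence-distributive variety $\cW$ of finite type;
\item $\kappa=h(\psi)$ for some sentence $\psi$ of $L_{\omega_1\omega}$.
\end{enumerate}
The following are also equivalent:
\begin{enumerate}
\item[(4)] $\kappa=\crit{\cV}{\cW}$ for some finitely generated varieties $\cV,\cW$ of finite type;
\item[(5)] $\kappa=\crit{\cT}{\cW}$ for some finitely generated variety $\cW$ of finite type;
\item[(6)] $\kappa=h(\phi,\emptyset)$ for some $\omega$-sentence $\phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (2)$\Rightarrow$(1) and (5)$\Rightarrow$(4) are trivial. The $r$-models of an $\omega$-sentence are the models of a sentence of $L_{\omega_1\omega}$, so Lemma~\ref{L:coding} gives (1)$\Rightarrow$(3) and (4)$\Rightarrow$(6). Lemmas~\ref{L:coding} and~\ref{L:system} with Theorem~\ref{T:CD} give (3)$\Rightarrow$(2). Lemmas~\ref{L:system} and~\ref{L:fg} with Theorem~\ref{T:FG} give (6)$\Rightarrow$(5).
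\end{proof}

The following sentences are variants of classical examples (cf.~\cite{Mo}).

\begin{example}\label{Ex:alephs}
Let $0<\gamma<\omega_1$, and fix a well-ordering of type $\gamma$ on a subset of~$\omega$. Addition and multiplication on $N$ are determined by their recursion equations. So an $\omega$-sentence can refer to this well-ordering through a parameter~$r$, and with $r=\emptyset$ if the well-ordering is recursive. One binary relation then describes a family $(X_\beta)_{\beta<\gamma}$ of subsets of the universe. We require that $X_0\subseteq N$ and that some $X_\beta$ be the whole universe.

First, require in addition a linear order on the universe such that, for $\beta>0$ and $x\in X_\beta$, the set $\{y\in X_\beta\mid y\le x\}$ injects into some $X_{\beta'}$ with $\beta'<\beta$. One relation of arity four describes all these injections. By induction, $\card X_\beta\le\aleph_\beta$. For each $\delta<\gamma$ there is a model with $X_\beta=\omega_{\min(\beta,\delta)}$. Hence $h(\phi,r)=\aleph_\gamma$.

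Second, require instead a binary relation such that, for $\beta>0$, distinct elements of $X_\beta$ have distinct sets of predecessors in $\bigcup_{\beta'<\beta}X_{\beta'}$. By induction, $\card X_\beta\le\beth_{\beta+1}$. For each $\delta<\gamma$, the levels $X_\beta=V_{\omega+\min(\beta,\delta)}$ of the cumulative hierarchy give a model of size~$\beth_\delta$. Hence $h(\phi,r)=\beth_\gamma$ if $\gamma$ is a limit ordinal.
\end{example}

\begin{corollary}\label{C:values}
Let $0<\gamma<\omega_1$. Then $\aleph_\gamma$ is the critical point between a finitely generated congruence-distributive variety and a locally finite congruence-distributive variety. If $\gamma<\CK$, it is also the critical point between two finitely generated varieties. All these varieties can be taken of finite type. The same holds for $\beth_\gamma$ when $\gamma$ is a limit ordinal.
\end{corollary}

For the upper bounds we use the theorem of Morley and Barwise on Hanf numbers (cf. \cite{Mo,BK} and \cite[Chapter~VII]{Ba}): if a sentence of $L_{\omega_1\omega}$ belongs to a countable admissible set of height $\gamma$, and has models of size at least $\beth_\beta$ for all $\beta<\gamma$, then it has arbitrarily large models. Every sentence of $L_{\omega_1\omega}$ can be taken in some countable admissible set, and for a sentence of $\omega$-logic we can take $\gamma=\CK$. With Theorem~\ref{T:range} and Corollary~\ref{C:values}, this gives the general form of the dichotomy.

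\begin{corollary}\label{C:Hanf}
Let $\cV$ and $\cW$ be varieties of countable type such that $\Conc\cV\not\subseteq\Conc\cW$. Then $\crit{\cV}{\cW}<\beth_{\omega_1}$. If both are finitely generated and of finite type, then $\crit{\cV}{\cW}<\beth_{\CK}$. Neither bound can be lowered.
\end{corollary}

\section{Conclusion}

By Theorem~\ref{T:bound}, a critical point above $\aleph_2$, other than $\infty$, between varieties of countable type requires an uncountable algebra in $\cW$ with only countably many compact congruences. Sections~\ref{S:FG} and~\ref{S:CD} show that such algebras can carry the models of an arbitrary sentence.

The varieties of Section~\ref{S:CD} consist of distributive lattices with finitely many additional operations. We have not been able to remove these operations. So the question raised in~\cite{G1}, whether two varieties of \emph{lattices} can have critical point $\aleph_n$ with $n\ge3$, remains open. By~\cite{G2}, the second variety would have to contain a simple lattice without prime intervals.

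\end{document}
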